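\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The sharp threshold for spectral quasi-correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $l\geq2$ and almost every sum of two squares $n$, we find the order of magnitude of the shortest non-zero sum of $l$ lattice points on the circle of radius $\sqrt n$. In particular, its length is $\sqrt n\,(\log n)^{-c_l+o(1)}$, where $c_l=\frac12\log(2^{l/2}+1)$ for even $l$ and $c_l=\frac14\log(2^l-1)$ for odd $l$. This gives the optimal form of a theorem of Sartori on the spectral quasi-correlations of Arithmetic Random Waves.
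\end{abstract}
\maketitle

\section{Introduction}

\subsection{Arithmetic Random Waves and small sums of lattice points}
Let $S$ be the set of positive integers that are sums of two squares. For $n\in S$ put
\[
\cE_n=\{\xi\in\Z[i]:|\xi|^2=n\},\qquad N=|\cE_n|.
\]
The Arithmetic Random Wave of level $n$ is the Gaussian Laplace eigenfunction on $\R^2/\Z^2$ with covariance $N^{-1}\sum_{\xi\in\cE_n}e^{2\pi i\langle\xi,x\rangle}$. The variance of its nodal length is computed from integrals of powers of the covariance \cite{KKW}. On the whole torus, the $l$-th power only sees the solutions of $\xi_1+\dots+\xi_l=0$. On a ball of radius $s$, every sum of length $O(1/s)$ contributes as well. This led Benatar, Marinucci and Wigman \cite{BMW} to the \emph{spectral quasi-correlations}
\[
\cQ(l,n,K)=\{(\xi_1,\dots,\xi_l)\in\cE_n^l:\ 0<|\xi_1+\dots+\xi_l|\leq K\},
\]
and to the question of how large $K$ can be while this set stays empty. Equivalently, one asks for the size of
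\[
\Delta_l(n)=n^{-1/2}\min\{|\xi_1+\dots+\xi_l|:\ \xi_j\in\cE_n,\ \xi_1+\dots+\xi_l\neq0\}.
\]

Sartori \cite[Theorem 1.1]{Sa} proved that $\Delta_l(n)>(\log n)^{-c(l)-\epsilon}$ for almost all $n\in S$, where
\[
c(2)=\log2,\qquad c(3)=\tfrac32\log2,\qquad c(l)=\tfrac l2\log2+c(\lfloor l/2\rfloor)\quad(l\geq4).
\]
A random model in the same paper suggested that $\Delta_l(n)$ should be as small as $N^{-l}$, which corresponds to the exponent $\frac l2\log2$. We determine the true order of $\Delta_l(n)$. The exponent turns out to be smaller than both of these, and it depends on the parity of $l$.

\subsection{Statements of main results}
Let $\omega_1(n)$ be the number of distinct primes $p\equiv1\pmod4$ dividing $n$, and define
\[
b_l=\begin{cases}2^{l/2}+1,& l\text{ even},\\ \sqrt{2^l-1},& l\text{ odd},\end{cases}
\qquad\qquad
\delta_l(n)=\begin{cases}b_l^{-\omega_1(n)},& l\neq4,\\ b_4^{-\omega_1(n)}/\log\log n,& l=4.\end{cases}
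\]

\begin{thm}\label{main}
Let $l\geq2$, and let $\psi(n)\to\infty$ arbitrarily slowly. Then, for almost all $n\in S$,
\[
\frac{\delta_l(n)}{\psi(n)}\leq\Delta_l(n)\leq\psi(n)\,\delta_l(n).
\]
\end{thm}

Combined with the Erd\H{o}s--Kac law, this gives the optimal exponent and the shape of the transition.

\begin{cor}\label{cor}
Let $l\geq2$ and $c_l=\frac12\log b_l$.
\begin{enumerate}
\item For every $\epsilon>0$ and almost all $n\in S$,
\[
\cQ\big(l,n,n^{1/2}/(\log n)^{c_l+\epsilon}\big)=\emptyset,\qquad
\cQ\big(l,n,n^{1/2}/(\log n)^{c_l-\epsilon}\big)\neq\emptyset.
\]
\item Let $t\in\R$ and $K(n)=n^{1/2}(\log n)^{-c_l}\exp(-tc_l\sqrt{2\log\log n})$. The set of $n$ with $\cQ(l,n,K(n))=\emptyset$ has density $(2\pi)^{-1/2}\int_{-\infty}^te^{-u^2/2}du$ in $S$.
\end{enumerate}
\end{cor}

As $l\to\infty$ we have $c_l\sim\frac14l\log2$, while $c(l)\sim l\log2$. The first values are as follows.
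\[
\begin{array}{c|ccccc}
l&2&3&4&5&6\\ \hline
c(l)&0.693&1.040&2.079&2.426&3.119\\
c_l&0.549&0.486&0.805&0.858&1.099
\end{array}
\]

We deduce Theorem \ref{main} from a random model in which the small prime factors of $n$ are kept as they are, and the angles of the large ones are independent and uniform. Let $S'$ be the set of positive integers composed of primes $p\equiv1\pmod 4$. Put $\Gamma_m=m^{-1/2}\cE_m$ and $\T=\R/2\pi\Z$. Given $m\in S'$ and $r\geq1$, a \emph{formal sum} of length $l$ is a function on $\T^r$ of the form
\begin{equation}\label{formal}
F(\theta)=\sum_{j=1}^l\gamma_je^{i\langle v_j,\theta\rangle},\qquad\gamma_j\in\Gamma_m,\quad v_j\in\{\pm1\}^r.
\end{equation}
Let $\Delta_l(m;\theta)$ be the minimum of $|F(\theta)|$ over the formal sums of length $l$ that do not vanish identically. Finally, put
\[
\eta(m)=\min_{1\leq j\leq l}\Delta_j(m^2).
\]

\begin{thm}\label{model}
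Let $l\geq2$ and $H,R\geq1$, and let $r$ be sufficiently large in terms of $l,H,R$. Suppose that $m\in S'$ has squarefull part at most $H$, has at most $r^H$ divisors, and satisfies $\eta(m)\geq r^{-H}$. Put $\delta_*=b_l^{-r-\omega_1(m)}$ if $l\neq4$, and $\delta_*=r^{-1}b_4^{-r-\omega_1(m)}$ if $l=4$. If $\theta$ is uniformly distributed on $\T^r$, then
\begin{enumerate}
\item $\PP\big(\Delta_l(m;\theta)\leq\delta_*/R\big)\ll_{l,H}1/R$;
\item $\PP\big(\Delta_l(m;\theta)>R\delta_*\big)\ll_{l,H}1/R$.
\end{enumerate}
\end{thm}

\subsection{The role of parity}
Each prime contributes a column of $l$ signs to \eqref{formal}, and the two constant columns only rotate the sum. So there are about $(2^l-1)^r$ essentially different sums. A typical one, for $l\geq3$, lies in a disc of radius $\delta$ with probability about $\delta^2$. This accounts for $b_l$ when $l$ is odd.

When $l$ is even, the points may also be chosen symmetric about a line through the origin. There are only about $(2^{l/2}+1)^r$ such sums, but each is confined to its line, and so is small with probability about $\delta$. These sums give the smaller minimum. For $l=4$ they factorise, which produces the extra factor $\log\log n$.

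The main task is to show that no other degenerate family does better. We sort the sums by the subspace spanned by their columns. Proposition \ref{fourier} bounds the probability that a sum is small in terms of the dimension of this subspace, and Lemma \ref{cube} bounds the number of sign vectors it contains. Together they leave only a few families, which we treat directly. The matching upper bound for $\Delta_l$ is a second moment argument.

\subsection{Related work}
Pairs of close lattice points were studied by Erd\H{o}s and Hall \cite{EH}, to whom the exponent $c_2=\frac12\log3$ is due, and later by Bourgain and Rudnick \cite{BR} and by Granville and Wigman \cite{GW}. For general $l$, the bound $\Delta_l(n)>n^{-\epsilon}$ for almost all $n$ is in \cite{BMW}. For $l\geq3$, the best earlier lower bound known to us is that of \cite{Sa}, whose proof builds on the work of Bombieri and Bourgain \cite{BB} on vanishing sums. See \cite{XZ} for recent progress on vanishing sums, and \cite{KL} for the spacing statistics of $\cE_n$ at the scale of the mean gap.

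Models with independent angles appear in \cite{GW,Sa}. The second moment method for random subset sums goes back to Erd\H{o}s and R\'enyi \cite{ER}. Subspaces spanned by vertices of the cube play a related role in the work of Ford, Green and Koukoulopoulos \cite{FGK} on close divisors. Lemma \ref{cube} is a variant of results of Melo and Winter \cite{MW} and of Groenland and Johnston \cite{GJ}. Its first step is taken from \cite{MW}, and its extremal configurations are the $(3,2)$-stars of \cite{GJ}. We prove the version we need without a computer search.

\subsection{Notation}
The length $l$ is fixed. Implied constants, and the positive constants $c,C$, may depend on $l$. In Sections \ref{lower} and \ref{upper} they may also depend on $H$, but never on $R$. We write $\tau$ for the divisor function, $\one=(1,\dots,1)$ and $S(X)=S\cap[1,X]$. A prime is \emph{split} if it is $1$ modulo $4$. We denote by $n_y$ the largest divisor of $n$ composed of split primes $p\leq y$. For a rational subspace $V\subset\R^k$, its image in $\T^k$ is a subtorus $\T_V$, with Haar probability measure $\mu_V$.

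\section{Number theoretic background}
In this section and the next, $n$ is uniformly distributed on $S(X)$, and \emph{with high probability} means with probability $1-o(1)$ as $X\to\infty$.

Unique factorisation in $\Z[i]$ shows that $\Gamma_n$ is a rotation of $\Gamma_{n_X}$, so $\Delta_l(n)=\Delta_l(n_X)$. It also gives $|\Gamma_m|=4\tau(m)$ and $\Gamma_{mm'}=\Gamma_m\Gamma_{m'}$ for $m,m'\in S'$. In particular, $\Gamma_{m^2}$ contains a rotation of $\Gamma_m$. Since a non-zero Gaussian integer has modulus at least $1$, we obtain
\begin{equation}\label{etabasic}
1/m\leq\eta(m)\leq\Delta_j(m)\qquad(1\leq j\leq l).
\end{equation}

We use three classical results. Landau's theorem states that $|S(X)|\sim cX/\sqrt{\log X}$. The Erd\H{o}s--Kac law for $S$ states that
\begin{equation}\label{EK}
\frac{\omega_1(n)-\frac12\log\log X}{\sqrt{\frac12\log\log X}}\quad\text{converges in law to a standard Gaussian.}
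\end{equation}
It follows from the Selberg--Delange method \cite[Chapter II.5]{T}, because $\sum_{n\in S}w^{\omega_1(n)}n^{-s}$ is $(\zeta(s)L(s,\chi_4))^{w/2}$ times an Euler product that converges absolutely for $\re s>1/2$. Lastly, by Kubilius' theorem \cite{K}, the number of Gaussian integers whose norm is a split prime $p\leq u$ and whose argument lies in $[0,t]$ is
\begin{equation}\label{kub}
\frac{2t}{\pi}\int_2^u\frac{dx}{\log x}+O\big(ue^{-c\sqrt{\log u}}\big),\qquad\text{uniformly for }0\leq t\leq2\pi.
\end{equation}

\begin{lem}\label{anatomy}
Let $y=y(X)\leq X$ tend to infinity. With high probability,
\begin{enumerate}
\item $\log n_y\leq(\log y)^2$;
\item $n$ has no divisor $pq$ with $p,q$ split primes and $y<p\leq q\leq2p$;
\item $\tau(n_y)\leq2^{\log\log y}$.
\end{enumerate}
Moreover, the probability that the squarefull part of $n_X$ exceeds $H$ tends to $0$ as $H\to\infty$, uniformly in $X$.
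\end{lem}

\begin{proof}
For $d\in S'$, Landau's theorem gives
\[
\PP(d\mid n)=|S(X/d)|/|S(X)|\ll d^{-1}\sqrt{\log2d}.
\]
Summing over prime powers gives $\EE\log n_y\ll(\log y)^{3/2}$, hence (1). The probability that (2) fails is $\ll\sum_{p>y}p^{-1}(\log p)^{-1/2}=o(1)$. Summing over squarefull $d>H$ gives the last assertion.

For (3), recall from \cite[Chapter III.3]{T} that a multiplicative function $0\leq h\leq\tau$ satisfies $\sum_{k\leq X}h(k)\ll\frac X{\log X}\sum_{k\leq X}h(k)/k$. Take $h(k)=1_S(k)\tau(k_y)$ and bound the last sum by an Euler product. This gives $\EE\,\tau(n_y)\ll\sqrt{\log y}$. Since $\log2>1/2$, Markov's inequality proves (3).
\end{proof}

\section{Proof of Theorem \ref{main}}
In this section we assume Theorem \ref{model} and transfer it to the integers.

\subsection{Coupling with independent angles}

\begin{lem}\label{coupling}
Let $y=y(X)\leq X$ tend to infinity, and put $L=\log\log y$ and $z=\exp(L^3)$. All but $o(|S(X)|)$ elements of $S(X)$ can be partitioned into cells with the following properties.
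\begin{enumerate}
\item On each cell, $n_y=mp_1\cdots p_r$, where $m=n_z$ and $r$ are constant, the primes $p_s$ are distinct, and $\tau(n_y)\leq2^L$.
\item If $n$ is uniform on a cell, then on a larger probability space there are Gaussian primes $\sqrt{p_s}e^{i\vartheta_s}$ and a uniform $\theta\in\T^r$ such that $\sum_s|\vartheta_s-\theta_s|\leq\exp(-cL^{3/2})$.
\end{enumerate}
\end{lem}

\begin{proof}
Divide $(z,y]$ into intervals $(u,(1+\sigma)u]$ with a common $\sigma\asymp L^{-2}$. Choose distinct intervals $I_1<\dots<I_r$ and an integer $n'\in S$ with no split prime factor in $(z,y]$, and form the set
\[
\{n'p_1\cdots p_r:\ p_s\in I_s\text{ a split prime}\}.
\]
These sets are disjoint. The cells are those contained in $[1,X]$ on which $\tau(n_y)\leq2^L$; note that this inequality forces $r\leq L$. By Lemma \ref{anatomy}, with high probability $n$ lies in one of these sets and $\tau(n_y)\leq 2^L$. By Landau's theorem, with high probability $n\leq X(1+\sigma)^{-L}$, and then its set is a cell. This proves (1).

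On a cell, the $p_s$ are independent and uniform among the split primes of $I_s$. Choose one of the eight Gaussian integers of norm $p_s$ uniformly at random, independently for each $s$, and call its argument $\vartheta_s\in[0,2\pi)$. By \eqref{kub}, the distribution function of $\vartheta_s$ is within $O(\exp(-cL^{3/2}))$ of the uniform one. The quantile coupling of each $\vartheta_s$ with a uniform variable gives (2).
\end{proof}

\subsection{The small prime factors}
For a polynomial $P$, let $\|P\|$ be the largest modulus of a coefficient.

\begin{lem}\label{poly}
Let $d\in\{1,2\}$. Let $P\neq0$ be a complex polynomial in any number of variables, with at most $l$ monomials and degree at most $d$ in each variable. If $w_1,w_2,\dots$ are independent and uniform on the unit circle, then
\[
\PP(|P(w)|\leq t\|P\|)\ll t^{1/d}\log^l(1/t)\qquad(0<t\leq1/2).
\]
\end{lem}

\begin{proof}
Let $0<s<1$. We have $|w_1-\alpha|\geq\max(1,|\alpha|)\,|\sin(\arg w_1-\arg\alpha)|$ for every $\alpha\in\mathbb C$. Factorising a one-variable polynomial $q\ne0$ of degree at most $d$ and using H\"older's inequality, we get
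\[
\EE|q(w_1)|^{-s/d}\leq C(1-s)^{-1}\|q\|^{-s/d}.
\]
If $P$ is not a monomial, then some variable, say $w_1$, occurs with two different exponents. Write $P=\sum_jw_1^jP_j$ and choose $j$ with $\|P_j\|=\|P\|$. Then $\EE|P|^{-s/d}\leq C(1-s)^{-1}\EE|P_j|^{-s/d}$, and $P_j$ has fewer monomials than $P$. By induction, $\EE|P|^{-s/d}\ll(1-s)^{-l}\|P\|^{-s/d}$. Apply Markov's inequality with $1-s=1/(2\log(1/t))$.
\end{proof}

\begin{lem}\label{separation}
Let $y_1=\exp((\log\log X)^3)$. With high probability, $\eta(n_{y_1})\geq(\log\log X)^{-C}$.
\end{lem}

\begin{proof}
We first show that, in the setting of Lemma \ref{coupling}, with high probability
\begin{equation}\label{step}
\eta(n_y)\geq e^{-CL}\eta(n_z).
\end{equation}
Fix a cell. A non-zero sum of at most $l$ points of $\Gamma_{n_y^2}$ has modulus $|P(e^{2i\vartheta_1},\dots,e^{2i\vartheta_r})|$, where $P$ is as in Lemma \ref{poly} with $d=2$. The coefficients of $P$ are sums of at most $l$ points of $\Gamma_{m^2}$, so $\|P\|\geq\eta(m)$. As $\tau(n_y^2)\leq4^L$, these polynomials belong to a family of size $e^{O(L)}$ that depends only on the cell.

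By Lemma \ref{poly} and the union bound, if $C$ is large then with high probability all members of the family satisfy $|P(e^{2i\theta_1},\dots,e^{2i\theta_r})|\geq2e^{-CL}\|P\|$. Replacing $\theta$ by $\vartheta$ changes the left side by $O(\|P\|\exp(-cL^{3/2}))$. This proves \eqref{step}.

Now put $L_j=\log\log y_j$ and $y_{j+1}=\exp(L_j^3)$ for $j=1,2$. Thus $L_1=3\log\log\log X$ and $L_2=3\log L_1$. By \eqref{etabasic} and Lemma \ref{anatomy}, with high probability
\[
\eta(n_{y_3})\geq1/n_{y_3}\geq\exp(-L_2^6)\geq e^{-L_1}.
\]
Applying \eqref{step} with $y=y_2$ and with $y=y_1$ gives $\eta(n_{y_1})\geq e^{-O(L_1)}$.
\end{proof}

\subsection{Concluding the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\epsilon>0$. Apply Lemma \ref{coupling} with $y=X$, so that $L=\log\log X$ and $m=n_{y_1}$. With high probability $\tau(m)\leq L^3$, by Lemma \ref{anatomy}. Hence $r=\omega_1(n)-\omega_1(m)\asymp L$ with high probability, by \eqref{EK}. By Lemmas \ref{anatomy} and \ref{separation}, we can choose $H$ so that, for large $X$, the cells on which $r\asymp L$ and $m$ satisfies the hypotheses of Theorem \ref{model} cover a proportion at least $1-\epsilon$ of $S(X)$.

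Take $R$ large in terms of $H$ and $\epsilon$. On each such cell, with probability at least $1-\epsilon$,
\[
\delta_*/R<\Delta_l(m;\theta)\leq R\delta_*.
\]
Since $\delta_*\geq e^{-O(L)}$, we also have
\[
|\Delta_l(m;\vartheta)-\Delta_l(m;\theta)|\leq l\exp(-cL^{3/2})=o(\delta_*).
\]
The sums of $l$ points of $\Gamma_{n_X}$ are exactly the values at $\vartheta$ of the formal sums. Therefore $\Delta_l(n)=\Delta_l(m;\vartheta)$ whenever the right side is positive. Finally, $\delta_*\asymp\delta_l(n)$ for $n>\sqrt X$. So there is $R'=R'(l,\epsilon)$ such that $1/R'\leq\Delta_l(n)/\delta_l(n)\leq R'$ with probability at least $1-3\epsilon$, for all large $X$. As $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The set $\cQ(l,n,K)$ is empty exactly when $K<\sqrt n\,\Delta_l(n)$. By Theorem \ref{main}, $\log\Delta_l(n)=-2c_l\,\omega_1(n)+O(\log\log\log n)$ for almost all $n\in S$. Both parts now follow from \eqref{EK}.
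\end{proof}

\section{Random model for lattice points: the type of a sum}\label{types}
Let $F\not\equiv0$ be a formal sum. Collecting equal frequencies and deleting zero terms, write
\[
F(\theta)=\sum_{j=1}^ka_je^{i\langle v_j,\theta\rangle},\qquad1\leq k\leq l,
\]
with distinct $v_j$. By \eqref{etabasic}, $\eta(m)\leq|a_j|\leq l$. The \emph{type} of $F$ is the subspace $V\subset\R^k$ spanned by $\one$ and the $r$ columns of the matrix with rows $v_j$. No two coordinates agree identically on $V$, and there are $O(1)$ possible types. Put
\[
D=\dim V,\qquad g=2D-k,\qquad M(V)=|V\cap\{\pm1\}^k|-1.
\]
Replacing a column $\one$ by $-\one$ does not change $|F|$. Hence
\begin{equation}\label{count}
\text{for given $V$ and $a_1,\dots,a_k$, there are at most $M(V)^r$ functions $|F|$.}
\end{equation}
If $\theta_0$ is one more independent uniform angle, then $x=(\theta_0+\langle v_j,\theta\rangle)_{j\leq k}$ has law $\mu_V$. Moreover $|F(\theta)|=|G|$, where $G=\sum_ja_je^{ix_j}$ has a rotation invariant law.

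\subsection{The probability that a sum is small}
We use Esseen's inequality \cite{Es}: a random vector $Y\in\R^2$ satisfies
\begin{equation}\label{esseen}
\PP(|Y|\leq\delta)\ll\delta^2\int_{|\xi|\leq1/\delta}\big|\EE e^{i\langle\xi,Y\rangle}\big|\,d\xi.
\end{equation}
We also use the expansion $e^{iu\cos x}=\sum_{h\in\Z}i^hJ_h(u)e^{ihx}$ and the standard bounds
\begin{equation}\label{bessel}
|J_h(u)|\ll u^{-1/4}\big(\big||h|-u\big|+u^{1/3}\big)^{-1/4},\qquad |J_h(u)|\leq2^{-|h|}\ \text{ if }|h|\geq3u,
\end{equation}
valid for $u\geq1$ and $h\in\Z$. The first follows from van der Corput's lemma \cite[Chapter VIII]{St} applied to the phase $u\sin x-hx$. The second follows from $|J_h(u)|\leq(u/2)^{|h|}/|h|!$. In particular, $|J_0(u)|\ll\min(1,|u|^{-1/2})$ for real $u$.

\begin{prop}\label{fourier}
Let $Q\geq2$, and suppose that $|a_j|\geq1/Q$ for all $j$. Then, for $0<\delta\leq1/2$,
\[
\PP(|F(\theta)|\leq\delta)\ll(Q\log(1/\delta))^C\,\delta^\lambda,\qquad\lambda=\min\Big\{2,\max\Big\{1,\frac{g+1}3\Big\}\Big\}.
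\]
If $V^\perp$ is supported on a set of at most four coordinates, the bound also holds with $\lambda=\min\{2,g/2\}$.
\end{prop}

\begin{proof}
Lemma \ref{poly}, with $d=1$ and $w_s=e^{2i\theta_s}$, gives the exponent $1$. So assume that $g\geq3$. We estimate $\phi(t)=\EE e^{it\re G}$ for $t\geq Q$.

For $U\subset\{1,\dots,k\}$, let $\Lambda_U$ be the coordinate projection of $V^\perp$ to $\R^U$, and let $\rho(U)=\dim\Lambda_U$. Call an index $j$ \emph{active} if $\rho(\{j\})=1$, and put
\[
\nu=\max\{|W|-4\rho(W):\ W\text{ a set of active indices}\}\geq0.
\]
We claim that, for every $U$,
\begin{equation}\label{decay}
|\phi(t)|\ll(Q\log t)^C\,t^{\rho(U)-|U|/2+\nu/6}.
\end{equation}

The measure $\mu_V$ is invariant under the subtorus $\T_{V\cap\R^U}$, and the orthogonal complement of $V\cap\R^U$ in $\R^U$ is $\Lambda_U$. Averaging first over this subtorus gives
\begin{equation}\label{besselsum}
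|\phi(t)|\leq\sum_{h\in\Lambda_U\cap\Z^U}\ \prod_{j\in U}\big|J_{h_j}(t|a_j|)\big|.
\end{equation}
By \eqref{bessel}, the terms with some $|h_j|>3lt$ contribute $O(t^l2^{-t})$. Divide the others dyadically into $O((\log t)^l)$ classes, in each of which
\[
\big||h_j|-t|a_j|\big|+t^{1/3}\asymp t^{1-s_j}\quad\text{for all active }j\in U,
\]
with fixed $s_j\in[0,2/3]$. For inactive $j$ we have $h_j=0$, and we put $s_j=0$. Within a class, each $h_j$ takes $O(t^{1-s_j})$ values, and $|J_{h_j}(t|a_j|)|\ll Qt^{-1/2+s_j/4}$.

Let $U_s=\{j\in U:s_j>s\}$. Go through the coordinates in decreasing order of $s_j$, and keep each one that is independent on $\Lambda_U$ of those already kept. This gives a set $B$ of $\rho(U)$ coordinates that determine $h$, with $|B\cap U_s|=\rho(U_s)$ for every $s\geq0$. The class therefore contributes $O(Q^lt^\beta)$ to \eqref{besselsum}, where
\[
\beta=\sum_{j\in B}(1-s_j)+\sum_{j\in U}\Big(\frac{s_j}4-\frac12\Big)
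=\rho(U)-\frac{|U|}2+\frac14\int_0^{2/3}\big(|U_s|-4\rho(U_s)\big)\,ds.
\]
The last term is at most $\nu/6$. This proves \eqref{decay}.

For $U=\{1,\dots,k\}$ we have $\rho(U)=k-D$, so \eqref{decay} gives the decay exponent $g/2-\nu/6$. If $\nu=0$, this is $g/2\geq(g+1)/3$. Note that $\nu=0$ whenever there are at most four active indices.

If $\nu\geq1$, we may also take for $U$ a set that attains the maximum defining $\nu$. Then $\rho(U)\geq1$, and the decay exponent is $\rho(U)+\nu/3\geq1+\nu/3$. The better of the two exponents is at least
\[
\frac23\Big(\frac g2-\frac\nu6\Big)+\frac13\Big(1+\frac\nu3\Big)=\frac{g+1}3.
\]
By \eqref{esseen} and rotation invariance, $\PP(|G|\leq\delta)\ll\delta^2\int_0^{1/\delta}|\phi(t)|\,t\,dt$. Using $|\phi(t)|\leq1$ for $t<Q$, we obtain the proposition.
\end{proof}

\subsection{The number of sums of a given type}
For even $k$, define
\[
V_\pm=\{x\in\R^k:\ x_1\pm x_2=x_3\pm x_4=\dots=x_{k-1}\pm x_k\},
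\]
with the same sign throughout. For $k=2$ both spaces are $\R^2$. For $k=4$ they differ by a permutation of coordinates.

\begin{lem}\label{cube}
Every type satisfies $M(V)+1\leq2^{D-1}+2^{g-1}$. If $g=2$ and equality holds, then $V$ is $V_+$ or $V_-$ up to a permutation of coordinates. If $V$ is a hyperplane in $\R^5$ whose normal has no zero entry, then $M(V)\leq7$.
\end{lem}

\begin{proof}
Put $q=k-D$ and $\varpi=(M(V)+1)/2^D$. The inequality to be proved is $\varpi\leq\frac12+2^{-q-1}$, and for all three assertions we may assume that $\varpi>\frac12$. Choose $D$ coordinates that are independent on $V$, say $x_1,\dots,x_D$. The others are linear forms $L_1,\dots,L_q$ in these, with supports $A_1,\dots,A_q$. If $x_1,\dots,x_D$ are independent random signs and $E_j$ is the event $|L_j|=1$, then $\varpi=\PP(E_1\cap\dots\cap E_q)$.

A set containing more than half of the vertices of a cube contains an edge in each direction. So all coefficients of the $L_j$ lie in $\{0,\pm1\}$, whichever independent coordinates are chosen. As $L_j(\one)=1$ and the coordinates are distinct on $V$, each $|A_j|$ is odd and at least $3$, and $L_i\neq\pm L_j$ for $i\ne j$. The last assertion follows, since there $|A_1|=4$. Also $\PP(E_j)\leq3/4$, with equality only if $|A_j|=3$.

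\emph{Pairs of forms.} On $A_i\cap A_j$, the coefficients of $L_i$ and $L_j$ agree up to one common sign. Otherwise, exchanging a variable in $A_i\cap A_j$ for the coordinate $L_i$ would give $L_j$ a coefficient $\pm2$. Put
\[
a=|A_i\cap A_j|,\qquad b=1+|A_i\setminus A_j|,\qquad c=1+|A_j\setminus A_i|.
\]
These integers have the same parity, and any two have sum at least $4$. If $p_a(h)$ is the probability that a sum of $a$ random signs equals $h$, then
\[
\PP(E_i\cap E_j)=\Theta(a,b,c):=4\sum_hp_a(h)p_b(h)p_c(h).
\]
The symmetric function $\Theta$ does not increase when an argument is raised by $2$. Indeed, $p_bp_c$ is non-increasing in $|h|$ on its parity class, and for $u\geq0$ in that class
\[
\sum_{|h|\leq u}\big(p_{a+2}(h)-p_a(h)\big)=\tfrac12\big(p_a(u+2)-p_a(u)\big)\leq0.
\]
Now $\Theta(0,4,6)=\Theta(1,3,5)=\frac{15}{32}$, $\Theta(2,2,4)=\frac12$ and $\Theta(3,3,3)=\frac7{16}$. So $(a,b,c)$ is a permutation of $(2,2,2)$, $(0,4,4)$ or $(1,3,3)$. Each pair of supports is therefore of one of three kinds:
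\begin{enumerate}
\item[(i)] two triples with exactly two common elements, and $\PP(E_i\cap E_j)=5/8$;
\item[(ii)] two triples with at most one common element, and $\PP(E_i\cap E_j)=9/16$;
\item[(iii)] a triple inside a set of size five, and $\PP(E_i\cap E_j)=9/16$.
\end{enumerate}

\emph{If $q\geq3$, only \textup{(i)} occurs.} Suppose that $|A_1|=5$. Then $A_2$ and $A_3$ are different triples in $A_1$. Of the $20$ sign patterns on $A_1$ allowed by $E_1$, the event $E_2$ excludes two and $E_3$ excludes two others. So $\varpi\leq16/32$, a contradiction. Hence all supports are triples.

Suppose next that $A_1,A_2$ are of kind (ii), and condition on any values of the variables in $A_3$. If both $A_1$ and $A_2$ meet $A_3$ in two elements, their remaining elements are different. Then $E_1,E_2$ are conditionally independent, each with probability at least $\frac12$. Otherwise one of them fails with conditional probability at most $\frac12$, and the other with conditional probability at most $\frac14$. In both cases $E_1\cap E_2$ has conditional probability at least $\frac14$. As $E_3$ fails with probability $\frac14$, we get $\varpi\leq\frac9{16}-\frac1{16}$, a contradiction.

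\emph{Conclusion.} Thus the inequality is strict unless all supports are triples and all pairs are of kind (i), which we now assume. We claim that the triples have two elements in common. For $q\geq2$, after changing signs and relabelling, $L_1=\pm(x_1+x_2+x_3)$ and $L_2=\pm(x_1+x_2+x_4)$. A form whose support does not contain $\{1,2\}$ must be $\pm(x_1+x_3+x_4)$, up to exchanging $x_1$ and $x_2$. The three events then say that at most one of $x_2,x_3,x_4$ equals $x_1$. This has probability $\frac12$, which proves the claim.

With the original signs, we therefore have $L_j=\pm(x_1+\sigma x_2)\pm x_{j+2}$ for a common $\sigma=\pm1$. Conditioning on $x_1+\sigma x_2$ gives $\varpi=\frac12+2^{-q-1}$. Since $L_j(\one)=1$, either $L_j=x_1+x_2-x_{j+2}$ for all $j$, or $L_j=x_{j+2}\pm(x_1-x_2)$ for all $j$. If $g=2$, then $D=q+2$, so $V$ is $V_+$ or $V_-$ up to a permutation.
\end{proof}

\section{Proof of Theorem \ref{model}, part (1)}\label{lower}

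\subsection{The critical types}

\begin{lem}\label{cases}
The type $V\subset\R^k$ of a formal sum $F\not\equiv0$ of length $l$ satisfies one of the following.
\begin{enumerate}
\item[(a)] $M(V)<b_l^\lambda$ for an exponent $\lambda\geq1$ provided by Proposition \ref{fourier}.
\item[(b)] $l=3$ and $k=2$.
\item[(c)] $l$ is odd, $k=l$ and $V=\R^l$.
\item[(d)] $l$ is even, $k=l$ and $V=V_\pm$ up to a permutation.
\end{enumerate}
\end{lem}

\begin{proof}
The sequence $b_3=\sqrt7$, $b_4=5$, $b_5=\sqrt{31}$, $b_6=9,\dots$ is strictly increasing.

If $k\leq3$ then $V=\R^k$, as no three vertices of a cube are collinear. For $k=1$, (a) holds. For $k=2$ and $l\geq4$ we have $M(V)=3<b_l$. For $k=3$ and $l\geq4$ we have $M(V)=7<b_l^{3/2}$, and $\lambda=3/2$ is allowed. The other cases with $k\leq3$ fall under (b), (c) or (d).

Let $k\geq4$, so that $b_k\leq b_l$, with equality only if $k=l$. We apply Lemma \ref{cube}, noting that $D=(k+g)/2$.
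\begin{itemize}
\item If $g\leq1$, then $M(V)\leq2^{(k-1)/2}<b_k$.
\item If $g=2$, then $k$ is even and $M(V)\leq2^{k/2}+1=b_k$. So (a) or (d) holds.
\item If $g=3$, then $k$ is odd. For $k\geq7$ we have $M(V)\leq2^{(k+1)/2}+3<2b_k<b_k^{4/3}$. For $k=5$, $V$ is a hyperplane. If its normal has no zero entry, then $M(V)\leq7<b_5^{4/3}$. Otherwise $\lambda=3/2$ is allowed, and $M(V)\leq11<b_5^{3/2}$.
\item If $g=4$, then $k$ is even. For $k\geq6$ we have $M(V)\leq2b_k+5<b_k^{5/3}$. For $k=4$ we have $V=\R^4$, so $\lambda=2$ is allowed, and $M(V)=15<b_4^2$.
\item If $g\geq5$, then $\lambda=2$ and $M(V)\leq2^D-1\leq b_l^2$, with equality only in case (c).\qedhere
\end{itemize}
\end{proof}

\subsection{The first moment}
Put $\delta=\delta_*/R$, $\eta=\eta(m)$ and $\omega=\omega_1(m)$. Then $\delta\leq b_l^{-r}$, and $\log(1/\delta)\asymp r$ for large $r$. There are $r^{O(1)}$ choices for the coefficients of a formal sum. For each case of Lemma \ref{cases}, we bound the probability that some $F$ in that case has $|F(\theta)|\leq\delta$.

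\medskip
\textbf{Case (a).} By \eqref{count} and Proposition \ref{fourier} with $Q=r^H$, the probability is at most $r^{O(1)}(M(V)/b_l^\lambda)^r=o(1)$.

\medskip
\textbf{Case (b).} The coefficients are $\gamma_1+\gamma_2$ and $\gamma_3$, so
\[
|F|\geq\big||\gamma_1+\gamma_2|-1\big|\geq\tfrac13|1+\gamma_1\bar\gamma_2+\bar\gamma_1\gamma_2|.
\]
The last expression involves a sum of three points of $\Gamma_{m^2}$. This sum is non-zero, because $\mathbb Q(i)$ contains no primitive cube root of unity. Hence $|F|\geq\eta/3>\delta$.

\medskip
\textbf{Case (c).} Here $G$ is a sum of $l$ independent uniform unit vectors, and $\PP(|G|\leq\delta)\ll\delta^2$. For $l\geq5$ this follows from \eqref{esseen}. For $l=3$ it holds because $1+e^{ix}+e^{iy}$ has two zeros on $\T^2$, with invertible differential at both.

It suffices to count the tuples $(\gamma_1,\dots,\gamma_l)$ up to a common rotation. The units and the squarefull part of $m$ give $O(1)$ choices. Every other prime of $m$ gives a column of signs, which records the Gaussian prime above it that occurs in each $\gamma_j$. The two constant columns are again equivalent. So there are $O((2^l-1)^\omega)$ tuples, and the probability is $\ll(2^l-1)^{r+\omega}\delta^2=R^{-2}$.

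\medskip
\textbf{Case (d), $V=V_+$.} Parametrise $\T_V$ by $x_{2j-1}=y_0+y_j$ and $x_{2j}=y_0-y_j$. After translating the $y_j$, we see that $|F|$ has the law of
\[
2\Big|\sum_{j=1}^{l/2}\beta_j\cos y_j\Big|,\qquad\beta_j^2=\gamma_{2j-1}\gamma_{2j},
\]
with $y_j$ independent and uniform.

Suppose first that all the $\beta_j^2$ are equal. Then we may take $\beta_j=1$ in this expression. The sum of cosines has a density that is bounded near $0$ when $l=2$. The same is true when $l\geq6$, because $|J_0|^{l/2}$ is then integrable. So $\PP(|F|\leq\delta)\ll\delta$ for $l\neq4$. For $l=4$, the identity $\cos y_1+\cos y_2=2\cos\frac{y_1+y_2}2\cos\frac{y_1-y_2}2$ gives $\PP(|F|\leq\delta)\ll\delta\log(1/\delta)\ll r\delta$.

By unique factorisation, the equality of the $\beta_j^2$ forces the column of signs at each prime exactly dividing $m$ to lie in $V_+$. As $M(V_+)=b_l$, there are $O(b_l^\omega)$ such coefficient tuples up to rotation. By \eqref{count}, their total contribution is $O(1/R)$.

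Suppose next that, say, $\beta_1^2\neq\beta_2^2$. Both lie in $\Gamma_{m^2}$, so the arguments $\varphi_j$ of the $\beta_j$ satisfy $|\sin(\varphi_1-\varphi_2)|\geq\eta/2$. If $l=4$, then $|F|\leq\delta$ forces $|\cos y_1|,|\cos y_2|\ll\delta/\eta$, which has probability $O(\delta^2/\eta^2)$. If $l\geq6$, we use \eqref{esseen} and $|J_0(u)|\ll|u|^{-2/5}$ to get
\[
\PP(|F|\leq\delta)\ll\delta^2\int_0^{1/\delta}t^{-1/5}dt\int_0^{2\pi}\prod_{j=1}^3|\cos(\varphi-\varphi_j)|^{-2/5}d\varphi\ll\eta^{-2/5}\delta^{6/5}.
\]
In the last step, one of the first two cosines is $\gg\eta$ in modulus at each $\varphi$, and the other two factors are handled by Cauchy--Schwarz. These sums therefore contribute at most $r^{O(1)}b_l^r\delta^{6/5}=o(1)$.

\medskip
\textbf{Case (d), $V=V_-$.} We may assume that $l\geq6$. Let $d_j$ be the modulus of the sum of the terms $2j-1$ and $2j$ of $F$, so that $d_j\geq\Delta_2(m;\theta)$. By Lemma \ref{poly} and \eqref{count},
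\[
\PP\big(\Delta_2(m;\theta)<4^{-r}\big)\leq r^{O(1)}(3/4)^r=o(1).
\]
So it suffices to consider the event that $|F|\leq\delta$ and all $d_j\geq4^{-r}$. This event, like $|F|$, is unchanged when a constant column changes sign.

Parametrise $\T_V$ by $x_{2j-1}=y_j$ and $x_{2j}=y_j+y_0$. Given $y_0$, the variable $G$ is a sum of independent uniformly rotated vectors of lengths $d_j=|\gamma_{2j-1}+\gamma_{2j}e^{iy_0}|$. By \eqref{esseen},
\[
\PP(|G|\leq\delta\mid y_0)\ll\delta^{3/2}(d_1d_2d_3)^{-1/2}.
\]
Since $\EE[d_j^{-3/2};\,d_j\geq4^{-r}]\ll2^r$, H\"older's inequality shows that our event has probability $O(2^r\delta^{3/2})$. These sums contribute at most $r^{O(1)}(4/b_l)^{r/2}$, which is $o(1)$ because $b_l\geq9$.

\medskip
Adding the cases gives $O(1/R)+o(1)$ as $r\to\infty$. This proves part (1).\qed

\section{Proof of Theorem \ref{model}, part (2)}\label{upper}

\subsection{A family of sums}
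We define integers $d,\kappa$, a finite set $\cA\subset\Z^d$, a map $f:\T^d\to\R^\kappa$ and a function $\Phi$ by the following table, where $\mathbb C$ is identified with $\R^2$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
l&d&\kappa&\cA&f(x)&\Phi\\ \hline
\text{odd}&l-1&2&\{0,2\}^d\cup\{0,-2\}^d&1+\sum_je^{ix_j}&|f|\\
\text{even},\ \neq4&l/2&1&\{\pm1\}^d\cup\{0\}&2\sum_j\cos x_j&|f|\\
4&2&2&\{0,\pm e_1,\pm e_2\}&(2\cos x_1,2\cos x_2)&|f_1f_2|
\end{array}
\]
Put $M=|\cA|$. Thus $M=b_l^2$ for odd $l$, and $M=b_l$ for even $l$.

To each $a\in\cA$ attach a column $\varepsilon(a)\in\{\pm1\}^l$ as follows. Put $\varepsilon(0)=\one$. For $a\neq0$, in the first row let $\varepsilon(a)$ be determined by $\varepsilon_j-\varepsilon_l=a_j$, and in the second let $\varepsilon(a)=(a,-a)$. In the third let $\varepsilon(\pm e_1)=\pm(1,1,-1,-1)$ and $\varepsilon(\pm e_2)=\pm(1,-1,1,-1)$. For $\mathbf a=(a^1,\dots,a^r)\in\cA^r$ we then have
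\begin{equation}\label{identity}
\Big|\sum_{j=1}^l\exp\Big(i\sum_{s=1}^r\varepsilon_j(a^s)\theta_s\Big)\Big|=\Phi(x(\mathbf a)),\qquad x(\mathbf a):=\sum_{s=1}^r\theta_sa^s\in\T^d.
\end{equation}
Call $\mathbf a$ \emph{spanning} if its entries span $\R^d$. All but $O((M-1)^r)$ sequences are spanning, and for these $x(\mathbf a)$ has the Haar law $\mu$ on $\T^d$.

The primes of $m$ can be used in the same way. For $p\mid m$, fix a Gaussian prime $\pi_p$ of norm $p$, and let
\[
\cC=\Big\{\sum_{p\mid m}(\arg\pi_p)\,a^p:\ a^p\in\cA\Big\}\subset\T^d.
\]
Applying \eqref{identity} with these additional angles shows that $\Phi(x(\mathbf a)+u)$ is the modulus of a formal sum for each $u\in\cC$. This sum is not identically zero if $\mathbf a$ is spanning. Hence
\begin{equation}\label{witness}
\Delta_l(m;\theta)\leq\Phi(x(\mathbf a)+u)\qquad(\mathbf a\text{ spanning},\ u\in\cC).
\end{equation}
For $u\in\cC$, consider $e^{iu_j}$ if $l$ is odd, and $e^{2iu_j}$ if $l$ is even. This number has the form $\prod_{p\mid m}(\pi_p/\bar\pi_p)^{t_p}$ with $t_p\in\{0,\pm1\}$, so it lies in $\Gamma_{m^2}$. By unique factorisation, different choices of $(a^p)$ give different values for some $j$. Therefore
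\begin{equation}\label{Csep}
|\cC|=M^{\omega_1(m)}\leq r^{O(1)},\quad\text{and the points of $\cC$ are at least $\eta(m)/2$ apart.}
\end{equation}

\subsection{The zero set of $f$}

\begin{lem}\label{geometry}
Let $\mathcal K$ be a finite family of rational subspaces of $\R^d$. There are a ball $B\subset\T^d$, centred at a zero of $f$ where $df$ has rank $\kappa$, and a constant $\alpha>0$ with the following properties. Write $B_t=\{x\in B:|f(x)|\leq t\}$.
\begin{enumerate}
\item For $K\in\mathcal K$ and $t>0$, we have $\sup_y\mu_K(B_t-y)\ll t^{\min(\kappa,\dim K)}$.
\item If $l\leq4$, then $B_t$ has diameter $O(t)$.
\item If $l\geq5$ and $u\in\T^d$ is at distance $|u|>0$ from $0$, then $\mu(B_t\cap(B_t-u))\ll t^\kappa(t/|u|)^\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
We look for a zero $x^0$ of $f$ at which $df|_K$ has rank $\min(\kappa,\dim K)$ for all $K\in\mathcal K\cup\{\R^d\}$. Then (1) follows from the implicit function theorem, for a small enough ball $B$ about $x^0$.

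For $l=2,3,4$, take $x^0=\frac\pi2$, $(\frac{2\pi}3,\frac{4\pi}3)$ and $(\frac\pi2,\frac\pi2)$ respectively. There $df$ is invertible, which also gives (2). For $l\geq5$ we use a connected real-analytic manifold $Z$ of zeros of $f$. By analyticity, it is enough to verify each rank condition at some point of $Z$.

\emph{Even $l\geq6$.} Let $Z$ be the zero set of $f$ in $(0,\pi)^d$. In the coordinates $y_j=\cos x_j$ it is the convex set $\{y\in(-1,1)^d:\sum y_j=0\}$. The functions $\sin x_j$ are linearly independent on $Z$. Indeed, restricting a relation $\sum v_j\sqrt{1-y_j^2}=0$ to $y=s(e_i-e_j)$ gives $v_i+v_j=0$ for all $i\neq j$, and hence $v=0$ because $d\geq3$. So $df(v)$ does not vanish identically on $Z$ for any $v\neq0$, as required.

\emph{Odd $l\geq5$.} Let $Z$ be the whole zero set. It is the space of $l$-tuples of unit complex numbers $z_j$ with sum zero, modulo rotation, via $e^{ix_j}=z_j/z_l$. As $l$ is odd, such vectors are never all parallel. So $df$ has rank two on $Z$, and $Z$ is an analytic manifold. By \cite[Theorem 1]{KM}, a space of planar polygons with given side lengths is connected unless there are three sides, any two of which together exceed half the perimeter. Hence $Z$ is connected.

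It suffices to treat a plane $K$, spanned by $v$ and $w$, since every non-zero subspace contains a plane or is contained in one. Put $v_l=w_l=0$. The determinant of $df|_K$ is
\[
\im\Big(\overline{\textstyle\sum_jv_jz_j}\ \textstyle\sum_jw_jz_j\Big).
\]
Choose three indices $i_1,i_2,i_3$ on which $\one,v,w$ are linearly independent. Place $1,\zeta,\zeta^2$ at these indices, where $\zeta=e^{2\pi i/3}$, and fill the others with antipodal pairs. Rotate the triangle and the pairs independently and uniformly. The mean of the determinant is
\[
\im\Big(\overline{(v_{i_1}+\zeta v_{i_2}+\zeta^2v_{i_3})}\,(w_{i_1}+\zeta w_{i_2}+\zeta^2w_{i_3})\Big).
\]
This is non-zero, because $(t_1,t_2,t_3)\mapsto t_1+\zeta t_2+\zeta^2t_3$ identifies $\R^3/\R\one$ with $\mathbb C$. This completes the proof of (1).

For (3) we may assume that $|u|\leq\operatorname{diam}B\leq1$. Let $h_u$ be the restriction of $f(\cdot+u)$ to $Z$. We claim that $\sup_Z|h_u|\gg|u|$. For even $l$, this follows from the independence of the $\sin x_j$ and the identity
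\[
h_u(x)+h_u(\pi\one-x)=-4\sum_j\sin u_j\sin x_j.
\]
For odd $l$ we have $|h_u|=|\sum_{j\leq l}e^{iu_j}z_j|$, with $u_l=0$. Given $j<l$, take a polygon with $z_j=-z_l$, and compare it with the one in which these two vectors change sign. This gives $\sup_Z|h_u|\geq|e^{iu_j}-1|$, and the claim follows.

The $h_u$ lie in a fixed finite-dimensional space of analytic functions on $Z$. For a compact set $Z'\subset Z$, there is $\alpha>0$ such that every $h$ in this space with $\sup_Z|h|=1$ satisfies
\begin{equation}\label{sublevel}
\operatorname{vol}\{x\in Z':|h(x)|\leq s\}\ll s^\alpha\qquad(s>0).
\end{equation}
To see this, fix such an $h$ and $x\in Z'$. Since $Z$ is connected, some directional derivative of $\re h$ or $\im h$, of some order, is non-zero at $x$ in a chart. It stays bounded away from zero for nearby pairs $(h,x)$. A function with $j$-th derivative bounded away from zero on an interval is $O(s)$ only on a set of measure $O(s^{1/j})$. Fubini's theorem and compactness now give \eqref{sublevel}.

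Finally, if $B$ is small, it has coordinates $(f(x),x')$, where $x'$ lies in a compact set $Z'\subset Z$ and $|x-x'|\ll|f(x)|$. If both $x$ and $x+u$ lie in $B_t$, then $|h_u(x')|\ll t$. So (3) follows from \eqref{sublevel}.
\end{proof}

\subsection{Pairs of sums}
For spanning $\mathbf a$ and $\tilde{\mathbf a}$, let $W\subset\R^d\times\R^d$ be the span of the vectors $(a^s,\tilde a^s)$. Then $(x(\mathbf a),x(\tilde{\mathbf a}))$ has law $\mu_W$. There are $O(1)$ possibilities for $W$, and each projects onto both factors. Put
\[
K_W=\{v:(0,v)\in W\},\qquad j_W=\min(\kappa,\dim K_W),\qquad M_W=|W\cap(\cA\times\cA)|.
\]
At most $M_W^r$ pairs give rise to $W$.

\begin{lem}\label{pairs}
Let $W\neq\R^{2d}$. If $j_W=0$, then $M_W\leq M$. If $j_W\geq1$, then $M_W<M^{1+j_W/\kappa}$.
\end{lem}

\begin{proof}
If $j_W=0$, then $W$ is a graph, so $M_W\leq M$. If $j_W=\kappa$, then $M_W<M^2$ because $\cA\times\cA$ spans $\R^{2d}$. There remains the case $\kappa=2$, $\dim K_W=1$, in which we need $M_W<M^{3/2}$.

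A line contains at most three points of $\cA$, so $M_W\leq3M$. This suffices for odd $l\geq5$, where $M\geq31$. For $l=3,4$ we have $d=2$, and $W=\{(x,\tilde x):\ell(x)=\tilde\ell(\tilde x)\}$ for non-zero linear forms $\ell,\tilde\ell$. By Cauchy--Schwarz,
\[
M_W\leq\max_{\ell\neq0}\sum_t|\{a\in\cA:\ell(a)=t\}|^2.
\]
Here $\cA$ consists of the centre and the vertices of a centrally symmetric convex hexagon ($l=3$) or square ($l=4$). A line missing the centre contains at most two of its points. So the maximum is $9+4+4=17<7^{3/2}$ for $l=3$, and $9+1+1=11<5^{3/2}$ for $l=4$.
\end{proof}

\subsection{The second moment}
Apply Lemma \ref{geometry} to the family of all $K_W$. Let $\epsilon>0$ be a small constant depending on $l$, and put
\[
\delta=R\delta_*,\qquad t=e^{\epsilon r}M^{-r/\kappa},\qquad E_0=\{x\in B_t:\Phi(x)\leq\delta\},\qquad E=\bigcup_{u\in\cC}(E_0-u).
\]
Let $r$ be large. If $l\neq4$, then $E_0=B_\delta$, and $\mu(E_0)\asymp\delta^\kappa$. If $l=4$, then using $f_1,f_2$ as coordinates gives $\mu(E_0)\asymp\delta\log(t^2/\delta)\asymp r\delta$. In all cases $M^r|\cC|\mu(E_0)\gg R$.

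For $l\leq4$, the translates forming $E$ are disjoint, by \eqref{Csep} and Lemma \ref{geometry}(2). For $l\geq5$, Lemma \ref{geometry}(3) shows that any two of them meet in measure $O((\delta/\eta(m))^\alpha\mu(E_0))$, which is $o(\mu(E_0)/|\cC|)$. Hence $\mu(E)\geq\frac12|\cC|\mu(E_0)$.

Let $Y$ be the number of spanning $\mathbf a\in\cA^r$ with $x(\mathbf a)\in E$. Then
\[
\EE Y\asymp M^r\mu(E)\gg R.
\]
Pairs with $W=\R^{2d}$ give independent events. For any other $W$, the invariance of $\mu_W$ under $\{0\}\times\T_{K_W}$ gives
\[
\mu_W(E\times E)\leq\mu(E)\sup_y\mu_{K_W}(E-y).
\]
We bound the supremum by $1$ if $j_W=0$. If $j_W\geq1$, it is $O(|\cC|t^{j_W})$ by Lemma \ref{geometry}(1). Using Lemma \ref{pairs} for the terms with $j_W=0$, we obtain
\[
\Var Y\ll\mu(E)\Big(M^r+|\cC|e^{2\epsilon r}\sum_{W\neq\R^{2d},\ j_W\geq1}\big(M_WM^{-j_W/\kappa}\big)^r\Big).
\]
The inequalities in Lemma \ref{pairs} are strict for $j_W\geq1$, and $|\cC|\leq r^{O(1)}$. So if $\epsilon$ is small enough, then $\Var Y\ll M^r\mu(E)\ll\EE Y$. By Chebyshev's inequality,
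\[
\PP(Y=0)\ll1/\EE Y\ll1/R.
\]
If $Y>0$, then $\Delta_l(m;\theta)\leq R\delta_*$ by \eqref{witness}. This proves part (2), and completes the proofs of Theorems \ref{model} and \ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{BMW} J. Benatar, D. Marinucci and I. Wigman, \emph{Planck-scale distribution of nodal length of arithmetic random waves}, J. Anal. Math. 141 (2020).

\bibitem{BB} E. Bombieri and J. Bourgain, \emph{A problem on sums of two squares}, Int. Math. Res. Not. (2015).

\bibitem{BR} J. Bourgain and Z. Rudnick, \emph{On the geometry of the nodal lines of eigenfunctions of the two-dimensional torus}, Ann. Henri Poincar\'e 12 (2011).

\bibitem{EH} P. Erd\H{o}s and R. R. Hall, \emph{On the angular distribution of Gaussian integers with fixed norm}, Discrete Math. 200 (1999).

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, \emph{Probabilistic methods in group theory}, J. Analyse Math. 14 (1965).

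\bibitem{Es} C.-G. Esseen, \emph{On the Kolmogorov--Rogozin inequality for the concentration function}, Z. Wahrsch. Verw. Gebiete 5 (1966).

\bibitem{FGK} K. Ford, B. Green and D. Koukoulopoulos, \emph{Equal sums in random sets and the concentration of divisors}, Invent. Math. 232 (2023).

\bibitem{GW} A. Granville and I. Wigman, \emph{Planck-scale mass equidistribution of toral Laplace eigenfunctions}, Comm. Math. Phys. 355 (2017).

\bibitem{GJ} C. Groenland and T. Johnston, \emph{Intersection sizes of linear subspaces with the hypercube}, arXiv:1810.02729.

\bibitem{KM} M. Kapovich and J. Millson, \emph{On the moduli space of polygons in the Euclidean plane}, J. Differential Geom. 42 (1995).

\bibitem{KKW} M. Krishnapur, P. Kurlberg and I. Wigman, \emph{Nodal length fluctuations for arithmetic random waves}, Ann. of Math. 177 (2013).

\bibitem{K} J. Kubilius, \emph{The distribution of Gaussian primes in sectors and contours}, Leningrad. Gos. Univ. U\v{c}. Zap. Ser. Mat. Nauk 137(19) (1950).

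\bibitem{KL} P. Kurlberg and S. Lester, \emph{Poisson spacing statistics for lattice points on circles}, arXiv:2112.08522.

\bibitem{MW} N. Melo and A. Winter, \emph{Intersection patterns of linear subspaces with the hypercube}, arXiv:1712.01763.

\bibitem{Sa} A. Sartori, \emph{Spectral quasi correlations and phase-transitions for the nodal length of Arithmetic Random Waves}, arXiv:2005.04698.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{T} G. Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., American Mathematical Society, 2015.

\bibitem{XZ} G. Xie and C. Zhang, \emph{Sharp bounds for toral eigenfunctions and threefold additive energy on circles}, arXiv:2610.37423.

\end{thebibliography}
\end{document}
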